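\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\ui}{^{(1)}}
\newcommand{\ut}{^{(2)}}
\newcommand{\vt}{\mathbf{v}^{\top}}

\title{Escape from the boundary in Markov population processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density dependent Markov population process of size~$N$, started near an
unstable boundary equilibrium with a few invading individuals, needs a time of
order $\log N$ to move away. Barbour, Hamza, Kaspi and Klebaner (2015) proved
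that the invaders can be coupled exactly with a multitype branching process
until their number is of order~$N^{7/12}$, and that the whole process then stays
within $O(N^{-\gamma})$ of a randomly delayed copy of the deterministic solution.
We give a short proof of this theorem in its full generality. The coupling comes
from a relative entropy bound, the delay from Chebyshev's inequality at a
stopping time, and the deterministic approximation from one scalar Gronwall
inequality. The argument makes $\gamma$ explicit, and allows $7/12$ to be
replaced by any exponent strictly between $1/2$ and~$2/3$.
\end{abstract}

\section{Introduction}\label{introduction}

Suppose that a few mutants appear in a resident population that has settled
near its carrying capacity. In a continuous time form of the bare bones model of
Klebaner {\it et al.}\ (2011), the numbers $X_1$ of residents and $X_2$ of mutants
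change according to
\begin{equation}\label{bare-bones}
\begin{array}{lcl}
 X_i \to X_i+1 &\mbox{at rate}& a_iX_i;\\
 X_i \to X_i-1 &\mbox{at rate}& X_i(X_i+\nu X_j)/N,
\end{array}
\qquad \{i,j\}=\{1,2\},
\end{equation}
where $a_1,a_2,\nu>0$ and $N$ is large. If $X_1$ starts near $Na_1$ and
$a_2>\nu a_1$, the mutants have a chance of becoming established. One would
like to know when this happens, and along which path.

The same questions arise for any Markov chain $X_N$ on $\Z_+^d$ with transitions
\[
   X\ \to\ X+J \quad\mbox{at rate}\quad Ng^J(X/N),\qquad J\in\jj,
\]
where $\jj\subset\Z^d$ is finite and the $g^J$ are continuously differentiable
on~$\R_+^d$. With $F:=\sum_{J}Jg^J$, the density $x_N:=X_N/N$ satisfies
\begin{equation}\label{stochastic}
   x_N(t)\ =\ x_N(0)+\int_0^tF(x_N(u))\,du+m_N(t)
\end{equation}
for a local martingale~$m_N$. Let $\xi_N$ solve $\dot\xi=F(\xi)$ with
$\xi_N(0)=x_N(0)$. This solution stays in~$\R_+^d$, because $g^J$ must vanish on
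the face $\{x_i=0\}$ whenever $J_i<0$. Kurtz (1970) showed that $x_N-\xi_N$ is
small on bounded time intervals, but an invasion takes a time of order $\log N$.
Whittle (1955) and Kendall (1956) proposed, for epidemics, to describe the
beginning of an invasion by a branching process and its continuation by the
differential equation. Barbour, Hamza, Kaspi and Klebaner (2015, Theorem~1.1),
referred to below as BHKK, made this description into a general theorem, with an
exact coupling in the first stage and a polynomially small error in the second.

The exact coupling has to go beyond the range of $o(N^{1/2})$ individuals
covered by the construction of Ball \& Donnelly (1995). That likelihood ratios
can extend the range to $o(N^{2/3})$ was discovered by Barbour \& Utev (2004);
see also Barbour (2007). Later work has treated more special models. Barbour,
Chigansky \& Klebaner (2016) gave a simpler argument for birth and death
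processes in one dimension, proving weak convergence to a solution with a random
initial condition, and Baker {\it et al.}\ (2020) obtained such a limit for a model
with two types in discrete time. Bansaye, Erny \& M\'el\'eard (2022), for one
resident and one mutant type, showed that the ratio of the mutant population to a
branching process stays close to one almost up to the macroscopic scale. These
results do not contain the theorem of BHKK, and we know of no proof of it other
than the original one. Our purpose is to give a much shorter proof.

\subsection{Assumptions}\label{assumptions}

The setting is that of BHKK. A vector $x\in\R^d$ is written as $(x\ui,x\ut)$,
with $d_1\ge0$ resident and $d_2=d-d_1\ge1$ invading coordinates, and the
equilibrium is $x_0=(x_0\ui,0)\in\R_+^d$.

\begin{itemize}
\item[(A1)] For each $J$ in $\jj_2:=\{J\in\jj\colon J\ut\ne0\}$, there is an index
$s(J)>d_1$ such that $g^J(x)=\bar g^J(x)x_{s(J)}$, $J_{s(J)}\ge-1$, and $J_i\ge0$
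for all other $i>d_1$. The {\it per capita\/} rate $\bar g^J$ is Lipschitz
near~$x_0$, and $\bar g^J(x_0)>0$.

\item[(A2)] The drift has the form
\[
  F\ui(x)=A(x)x\ut+C(x\ui-x_0\ui)+\tilde c(x\ui),\qquad F\ut(x)=B(x)x\ut,
\]
where $A$ and $B$ are continuously differentiable matrix functions,
$\sup_{t\ge0}\|e^{Ct}\|<\infty$, $\tilde c(x_0\ui)=0$ and, for $w_1,w_2$
near~$x_0\ui$,
\[
  |\tilde c(w_1)-\tilde c(w_2)|\ \le\
   K_c|w_1-w_2|\bigl\{|w_1-w_2|+\min_{i=1,2}|w_i-x_0\ui|\bigr\}.
\]

\item[(A3)] The matrix $B_0:=B(x_0)$ is irreducible, and its largest real
eigenvalue $\beta$ is positive.
\end{itemize}

Let $Z$ be the Markov branching process on $\Z_+^{d_2}$, with types
$d_1+1,\ldots,d$, that jumps from $z$ to $z+J\ut$ at rate
$\bar g^J(x_0)z_{s(J)}$, for each $J\in\jj_2$. Its drift at $z$ is
$\lim_{h\downarrow0}h^{-1}F\ut(x_0\ui,hz)=B_0z$, so the off-diagonal entries of
$B_0$ are non-negative. By the Perron--Frobenius theorem (Seneta 2006,
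Theorem~2.6), $\beta$ is algebraically simple, all other eigenvalues of $B_0$ have
smaller real part, and $\vt B_0=\beta\vt$ for a vector $\mathbf v$ with strictly
positive entries. Any normalization of $\mathbf v$ will do. Let
$\lambda\in[0,\beta)$ be the maximum of $0$ and the real parts of the other
eigenvalues.

The non-negative martingale $M(t):=e^{-\beta t}\vt Z(t)$ has an almost sure
limit~$W$. We use one classical fact about irreducible supercritical Markov
branching processes with offspring distributions of finite variance (Athreya \&
Ney 1972, Chapter~V.7, Theorem~2): if $Z(0)\neq0$, then
\begin{equation}\label{survival}
   \pr[W>0]>0,\qquad\mbox{and}\qquad \{W=0\}=\{Z\mbox{ dies out}\}\quad\mbox{a.s.}
\end{equation}

\subsection{Main results}\label{results}

Fix $1/3<\alpha<1/2$ and $0\ne Z_0\in\Z_+^{d_2}$, and start $Z$ at~$Z_0$. Let
$\tau^0$ be its extinction time, and, with $\inf\emptyset=\infty$, set
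\begin{align*}
  \tau^Z&:=\inf\{t\colon \vt Z(t)\ge N^{1-\alpha}+\vt Z_0\};\\
  \tau^x&:=\inf\{t\colon \vt X_N\ut(t)\ge N^{1-\alpha}+\vt Z_0\};\\
  t^\xi&:=\beta^{-1}\{(1-\alpha)\log N-\log(\vt Z_0)\}.
\end{align*}

\begin{thm}\label{main}
Assume {\rm (A1)--(A3)}, and let $|x_N\ui(0)-x_0\ui|\le N^{-\alpha}$ and
$X_N\ut(0)=Z_0$.

{\rm (a)} There are a coupling of $X_N$ with $Z$ and an event $E_{N1}$, with
$\pr[E_{N1}]\to1$, on which $X_N\ut(t)=Z(t)$ for all $t\le\tau^0\wedge\tau^Z$,
and $\tau^x=\tau^Z$. On $E_{N1}\cap\{\tau^Z<\infty\}$, we also have $W>0$ and
\begin{equation}\label{delay}
  \bigl|\tau^Z-\beta^{-1}\{(1-\alpha)\log N-\log W\}\bigr|\ \le\
     2\beta^{-1}N^{-(1-\alpha)/4}.
\end{equation}

{\rm (b)} Let $0<\gamma<\min\{\frac12-\alpha,\ \alpha(1-\lambda/\beta)\}$. Fix
$T\in\R$, put $T_N:=\alpha\beta^{-1}\log N+T$, and suppose that
$\xi_N(t^\xi+t)$ lies in a fixed compact set $\kk\subset\R_+^d$ for
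$0\le t\le T_N$. Then there are a constant $k_T$ and an event $E_{N2}$ such that,
on $\{\tau^x<\infty\}\cap E_{N1}\cap E_{N2}$,
\begin{equation}\label{approximation}
   \sup_{0\le t\le T_N}|x_N(\tau^x+t)-\xi_N(t^\xi+t)|\ \le\ k_TN^{-\gamma},
\end{equation}
and $\pr[E_{N2}\mid\{\tau^Z<\infty\}\cap E_{N1}]\to1$.
\end{thm}

Theorem~1.1 of BHKK is the case $\alpha=5/12$, for which $(1-\alpha)/4=7/48$,
with an unspecified $\gamma>0$. They show by example that $\gamma$ may have to be
small when the spectral gap is small. We have written two of their hypotheses
more fully. The Lipschitz property of $\bar g^J$ is used in their Section~3,
through the constant~$Q^*$, without being listed among the assumptions. The
condition $\xi_N(t^\xi+t)\in\kk$ is printed there for $0\le t\le T$, although the
preceding discussion imposes it for as long as the approximation is in use.
Appendix~\ref{complements} shows that the theorem would be false without these
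two readings. Their complementary theorem on absorption is not considered here.

We follow BHKK in dividing the path at~$\tau^x$, in controlling the residents by
variation of constants, and in obtaining the coupling from a likelihood ratio.
The proof is shortened in three places.

First, BHKK analyse the likelihood ratio of the non-Markovian process $X_N\ut$
one jump at a time, and must then bound the number of jumps before~$\tau^x$. We
attach resident coordinates to $Z$ instead. This leaves two Markov chains to
compare, and their relative entropy is an explicit integral. Bounding total
variation by an integral of local characteristics is a standard method; see
Kabanov, Liptser \& Shiryaev (1986).

Second, BHKK match the vectors $x_N\ut(\tau^x)$ and $\xi_N\ut(t^\xi)$, for which
they prove a rate of convergence for $e^{-\beta t}Z(t)$. We match only their
scalar products with~$\mathbf v$, which the definitions of $\tau^x$ and $t^\xi$
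almost do for us. The remaining discrepancy grows too slowly to matter. This
dominance of the leading eigenvalue is familiar from the escape of a diffusion
from an unstable point (Kifer 1981, Bakhtin 2008). Then \eqref{delay} needs only
the variance of~$W$, together with the usual device of restarting the branching
process, as in Heyde (1970).

Third, BHKK compare $x_N$ with a restarted deterministic solution, and that
solution with~$\xi_N$, each time by a pair of coupled integral inequalities, and
finish with Kurtz's theorem. We compare $x_N$ with $\xi_N$ directly, over the
whole interval. An exponential weight, of the kind used in constructing
invariant manifolds, reduces the comparison to one inequality with an
integrable kernel.

The deterministic estimates are in Section~\ref{deterministic}. Part~(a) is
proved in Section~\ref{branching}, and part~(b) in Section~\ref{growth}.
Throughout, we write
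\[
   \e:=N^{-\alpha},\qquad t_N:=\beta^{-1}\log N,\qquad
   \bb:=\{x\in\R_+^d\colon |x-x_0|\le r\},
\]
where $r:=2$ for part~(a), and $r:=2+e^{\beta|T|}+\max_{x\in\kk}|x-x_0|$ for
part~(b). The letter $k$ denotes constants that may change from line to line.
They may depend on the model and on $Z_0,\alpha,\gamma,T$ and~$r$, but not on $N$
or~$t$. All estimates are for $N$ sufficiently large.

\subsection{The bare bones example}\label{example}

For \eqref{bare-bones}, the assumptions hold with $x_0=(a_1,0)$,
$A(x)=-\nu x_1$, $B(x)=a_2-\nu x_1-x_2$, $C=-a_1$ and $\tilde c(w)=-(w-a_1)^2$.
Thus $\beta=a_2-\nu a_1$ and $\lambda=0$. Since
$\dot\xi_i\le\xi_i(a_i-\xi_i)$, the deterministic solutions are uniformly bounded,
and every $T$ is admissible. By taking $\alpha$ close to~$1/3$, we see that a
successful invasion follows the deterministic path to within $O(N^{-\gamma})$,
for any $\gamma<1/6$, after a delay of $\beta^{-1}\log(Z_0/W)+o(1)$; here
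$\mathbf v=1$.

\section{The deterministic solutions}\label{deterministic}

We linearize in all coordinates at once, writing
\[
   F(x)=L(x-x_0)+R(x),\qquad L:=\begin{pmatrix}C&A(x_0)\\0&B_0\end{pmatrix}.
\]
The remainder has components $R\ui(x)=(A(x)-A(x_0))x\ut+\tilde c(x\ui)$ and
$R\ut(x)=(B(x)-B_0)x\ut$. It satisfies $R(x_0)=0$ and
\begin{equation}\label{remainder}
   |R(x)-R(x')|\ \le\ k\{|x-x_0|+|x'-x_0|\}\,|x-x'|,\qquad x,x'\in\bb.
\end{equation}
When both points are near~$x_0$, this follows from (A2). Otherwise the factor in
braces is bounded below, and it is enough that $R$ is Lipschitz on~$\bb$.

Since $e^{Ct}$ is bounded, the eigenvalues of $C$ have non-positive real parts.
Hence $\beta$ is an algebraically simple eigenvalue of~$L$, with left eigenvector
$(0,\vt)$, and all other eigenvalues have real part at most~$\lambda$. Split $y$
into a multiple of the right eigenvector and an element of the invariant subspace
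$\{y\colon\vt y\ut=0\}$. This gives, for any fixed $\kappa\in(\lambda/\beta,1)$,
\begin{equation}\label{gap}
   |e^{Lt}y|\ \le\ k\{e^{\beta t}|\vt y\ut|+e^{\kappa\beta t}|y|\},
   \qquad y\in\R^d,\ t\ge0.
\end{equation}
In particular, $\|e^{Lt}\|\le ke^{\beta t}$.

We use variation of constants in the following form. If $G$ is a matrix and
$y(t)=y(0)+\int_0^t\{Gy(u)+h(u)\}\,du+m(t)$, then the usual formula, applied to
the absolutely continuous function $y-m$, gives
\begin{equation}\label{voc}
   y(t)\ =\ e^{Gt}y(0)+m(t)+\int_0^te^{G(t-u)}\{Gm(u)+h(u)\}\,du.
\end{equation}
Its first consequence applies to both $x_N$ and~$\xi_N$.

\begin{lem}\label{residents}
Let a path $x$ satisfy $x(t)=x_N(0)+\int_0^tF(x(u))\,du+m(t)$, with $m(0)=0$.
Suppose that $t\le t_N$, that $x(u)\in\bb$ for $u<t$, and that $|m(u)|\le\e$ for
$u\le t$. Then
\[
   |x(t)-x_0|\ \le\ |x\ut(t)|+k\e\log N
      +k\int_0^t\{|x\ut(u)|+|x(u)-x_0|^2\}\,du.
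\]
\end{lem}

\begin{proof}
Apply \eqref{voc} to $y=x\ui-x_0\ui$, with $G=C$ and $h=A(x_0)x\ut+R\ui(x)$.
Here $|y(0)|\le\e$, the matrices $e^{Ct}$ are bounded, and
$|R(x)|\le k|x-x_0|^2$ by~\eqref{remainder}.
\end{proof}

\begin{lem}\label{solution}
There is a $\delta>0$, not depending on $N$, such that
\begin{equation}\label{xi-bound}
   |\xi_N(t)-x_0|\ \le\ k\{\e\log N+N^{-1}e^{\beta t}\}
\end{equation}
whenever $N^{-1}e^{\beta t}\le\delta$. Moreover,
$|\vt\xi_N\ut(t^\xi)-\e|\le k\e^2\log^2N$.
\end{lem}

\begin{proof}
Put $b(t):=\e+N^{-1}e^{\beta t}$, let $\sigma$ be the first time at which
$|\xi_N(t)-x_0|^2\ge b(t)$, and consider $t\le\sigma\wedge t_N$. Then $\xi_N$
stays in $\bb$ up to time~$t$, and
\[
   I(t)\ :=\ \int_0^t|\xi_N(u)-x_0|\,du\ \le\ \int_0^{t_N}\sqrt{b(u)}\,du
   \ \le\ \sqrt\e\,t_N+2/\beta\ \le\ k.
\]
Let $p:=\vt\xi_N\ut$. As $\mathbf v$ is strictly positive, $|\xi_N\ut|\le kp$.
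Therefore
$|\dot p-\beta p|=|\vt(B(\xi_N)-B_0)\xi_N\ut|\le k|\xi_N-x_0|\,p$, and so
\begin{equation}\label{p-bound}
   e^{-kI(t)}\ \le\ \frac{p(t)}{p(0)e^{\beta t}}\ \le\ e^{kI(t)},
   \qquad\mbox{where}\quad p(0)=N^{-1}\vt Z_0.
\end{equation}
Thus $|\xi_N\ut(t)|\le kN^{-1}e^{\beta t}$. The integrand in
Lemma~\ref{residents}, applied with $m=0$, is then at most $kb(u)$. This proves
\eqref{xi-bound} for $t\le\sigma\wedge t_N$, with a constant that we call~$k_1$.

Take $\delta:=\min\{1,1/(2k_1^2)\}$. If $N^{-1}e^{\beta t}\le\delta$, then
$t\le t_N$, and the square of the right hand side of \eqref{xi-bound} is at most
$2k_1^2\e^2\log^2N+N^{-1}e^{\beta t}<b(t)$. Hence $\sigma$ is not such a time, and
the first assertion follows. For the second, use \eqref{p-bound} at $t=t^\xi$,
where $p(0)e^{\beta t^\xi}=\e$ and, by~\eqref{xi-bound},
$I(t^\xi)\le k\e\log^2N$.
\end{proof}

\section{The branching approximation}\label{branching}

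We first show that $x_N$ stays close to $x_0$ until the invaders reach their
threshold. Let $\zeta$ be the time at which $x_N$ first leaves~$\bb$, and define
\[
   \eta:=N^{-1/2}\log N,\qquad
   G_N:=\Bigl\{\sup_{t\le\zeta\wedge2t_N}|m_N(t)|\le\eta\Bigr\}.
\]
Note that $\eta\le\e$, because $\alpha<1/2$.

\begin{lem}\label{close}
We have $\pr[G_N]\to1$, and, on $G_N$,
\[
    |x_N(t)-x_0|\ \le\ k\e\log N\qquad\mbox{for all}\quad t\le\tau^x\wedge t_N.
\]
\end{lem}

\begin{proof}
The functions $g^J$ are bounded on $\bb$, so
\[
  \ex|m_N(\zeta\wedge2t_N)|^2\ =\
   \frac1N\,\ex\int_0^{\zeta\wedge2t_N}\sum_{J\in\jj}|J|^2g^J(x_N(u))\,du
   \ \le\ \frac{k\log N}N,
\]
and Doob's inequality gives $\pr[G_N^c]\le k/\log N$.

Let $\sigma\le\zeta$ be the first time at which $|x_N(t)-x_0|^2\ge\e$. The jumps
of $X_N$ are bounded, so $|x_N\ut(t)|\le k\e$ for $t\le\tau^x$. On~$G_N$,
Lemma~\ref{residents} thus gives the stated bound for
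$t\le\sigma\wedge\tau^x\wedge t_N$. Since $k\e\log N<\sqrt\e$, this forces
$\sigma>\tau^x\wedge t_N$.
\end{proof}

The coupling can be maintained throughout a slightly larger neighbourhood
of~$x_0$.

\begin{lem}\label{coupling}
Let $\theta:=\e\log^2N$ and
$\sigma_N:=t_N\wedge\inf\{t\colon|x_N(t)-x_0|>\theta\}$. Then $X_N$ and $Z$ can be
coupled so that $\pr[X_N\ut(t)=Z(t)\mbox{ for all }t\le\sigma_N]\to1$.
\end{lem}

\begin{proof}
Write $q^J(X):=Ng^J(X/N)$. Let $\widehat X$ be the Markov chain on
$\Z^{d_1}\times\Z_+^{d_2}$, started at $X_N(0)$, that makes the jump $J$ at rate
\[
   \hat q^J(X)\ :=\ \begin{cases}
       \bar g^J(x_0)X_{s(J)}, & J\in\jj_2;\\
       q^J(X), & J\notin\jj_2,\ X/N\in\bb;\\
       0, & \mbox{otherwise}.
   \end{cases}
\]
The jumps $J\notin\jj_2$ have bounded rates and leave $\widehat X\ut$ unchanged,
so $\widehat X\ut$ is a copy of~$Z$.

Regard $\sigma_N$ as a function of the path, and let $P$ and $\widehat P$ be the
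laws of $X_N$ and $\widehat X$ stopped at~$\sigma_N$. Only finitely many states
can be visited by $X_N$ before this time. In these states, $q^J=\hat q^J$ for
$J\notin\jj_2$, while $q^J$ and $\hat q^J$ vanish together for $J\in\jj_2$; we
omit the terms in which they vanish. For a stopped path $X$ with jumps $J_i$ at
times $u_i\le\sigma_N$, the likelihood ratio of the two chains is
\[
   \frac{dP}{d\widehat P}\ =\
     \prod_i\frac{q^{J_i}(X(u_i-))}{\hat q^{J_i}(X(u_i-))}\,
     \exp\Bigl\{-\int_0^{\sigma_N}\sum_{J\in\jj_2}(q^J-\hat q^J)(X(u))\,du\Bigr\}.
\]
Under $P$, the jumps $J$ occur with intensity~$q^J$. Using $\log a\le a-1$, we
find that the relative entropy $H:=\int\log(dP/d\widehat P)\,dP$ satisfies
\[
  H\ =\ \ex\int_0^{\sigma_N}\sum_{J\in\jj_2}
       \Bigl\{q^J\log\frac{q^J}{\hat q^J}-q^J+\hat q^J\Bigr\}\,du
   \ \le\ \ex\int_0^{\sigma_N}\sum_{J\in\jj_2}\frac{(q^J-\hat q^J)^2}{\hat q^J}\,du,
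\]
the rates being evaluated at $X_N(u)$. If $x=X/N$ is within $\theta$ of~$x_0$,
then $X_{s(J)}\le N\theta$, and (A1) gives
\[
   \frac{(q^J(X)-\hat q^J(X))^2}{\hat q^J(X)}\ =\
    X_{s(J)}\,\frac{(\bar g^J(x)-\bar g^J(x_0))^2}{\bar g^J(x_0)}\ \le\ kN\theta^3.
\]
Hence $H\le kN\theta^3t_N$, which tends to zero because $\alpha>1/3$.

By Pinsker's inequality (Tsybakov 2009, Lemma~2.5), the total variation distance
$\sup_E|P(E)-\widehat P(E)|$ is at most $\sqrt{H/2}$. Under a maximal coupling
(Thorisson 2000, Chapter~3), the two stopped paths differ with probability equal
to this distance. Continue each path beyond its stopping time according to its
own rates, and set $Z:=\widehat X\ut$.
\end{proof}

The next lemma concerns the branching process alone.

\begin{lem}\label{hitting}
With probability tending to one, $\tau^0\wedge\tau^Z\le t_N$ and, if
$\tau^Z<\infty$, then $W>0$ and \eqref{delay} holds.
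\end{lem}

\begin{proof}
If $\tau^0\wedge\tau^Z>t_N$, then $0<M(t_N)<\e+N^{-1}\vt Z_0$. The probability of
this tends to zero, because, by~\eqref{survival}, $M$ almost surely either
vanishes eventually or has a positive limit.

Now let $Z$ start from an arbitrary state~$z$. The predictable quadratic
variation of $M$ satisfies
\[
   \langle M\rangle_\infty\ =\ \int_0^\infty e^{-2\beta u}
     \sum_{J\in\jj_2}(\vt J\ut)^2\,\bar g^J(x_0)Z_{s(J)}(u)\,du
     \ \le\ k\int_0^\infty e^{-\beta u}M(u)\,du,
\]
and so has mean at most $k\vt z$, with $k$ not depending on~$z$. Thus $M$ is
bounded in~$L^2$, and $W$ has mean $\vt z$ and variance at most $k\vt z$.

Return to the process started at~$Z_0$, and put $n:=N^{1-\alpha}$. By the strong
Markov property, given the path up to a finite~$\tau^Z$, the variable
$e^{\beta\tau^Z}W$ is distributed as the martingale limit for the initial state
$z=Z(\tau^Z)$. Since $n\le\vt z\le n+k$, Chebyshev's inequality gives
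\[
   \pr\bigl[\tau^Z<\infty,\ |n^{-1}e^{\beta\tau^Z}W-1|>n^{-1/4}\bigr]\ \le\ kn^{-1/2}.
\]
Taking logarithms, and using $|\log(1+a)|\le2|a|$ for $|a|\le1/2$, we
obtain~\eqref{delay}.
\end{proof}

Together, the three lemmas give the first half of the theorem.

\begin{prop}\label{first-stage}
Part {\rm (a)} of Theorem~\ref{main} holds, with $\tau^x\le t_N$ on
$E_{N1}\cap\{\tau^x<\infty\}$.
\end{prop}

\begin{proof}
Use the coupling of Lemma~\ref{coupling}, and let $E_{N1}$ be the intersection of
$G_N$ with the events of Lemmas \ref{coupling} and~\ref{hitting}. On $E_{N1}$,
Lemma~\ref{close} gives $\sigma_N\ge\tau^x\wedge t_N$, so that $X_N\ut=Z$ on
$[0,\tau^x\wedge t_N]$. If $\tau^x\le t_N$, it follows that $\tau^Z=\tau^x$.
Otherwise $\tau^Z>t_N$ as well, and hence $\tau^0\le t_N$. Both $X_N\ut$ and $Z$
are then absorbed in $0$ at time~$\tau^0$, and $\tau^x=\tau^Z=\infty$. The
remaining assertions are contained in Lemma~\ref{hitting}.
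\end{proof}

\section{Intermediate growth}\label{growth}

We now assume the hypotheses of part~(b), and use the corresponding radius $r$
in the definitions of $\bb$ and~$G_N$. Since $\gamma<\frac12-\alpha<\alpha/2$ and
$\gamma<\alpha(1-\lambda/\beta)$, we can choose $\kappa$ with
\begin{equation}\label{kappa}
   \max\{\tfrac12,\ \lambda/\beta\}\ <\ \kappa\ <\ 1-\gamma/\alpha.
\end{equation}
The function $\rho(t):=\e e^{\beta t}$ describes the size of the invading
population at time $t^\xi+t$, and we shall measure the error
against~$\rho(t)^\kappa$. For $0\le t\le T_N$, we have
$\e\le\rho(t)\le e^{\beta T}$, so that both $\rho(t)$ and $\e\log N$ are at most
$k\rho(t)^\kappa$. Hence
\begin{equation}\label{xi-weight}
   |\xi_N(t^\xi+t)-x_0|\ \le\ k\rho(t)^\kappa,\qquad 0\le t\le T_N.
\end{equation}
This follows from \eqref{xi-bound} while $\rho(t)\le\delta\,\vt Z_0$, and from
the boundedness of $\kk$ afterwards.

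\begin{prop}\label{second-stage}
On $G_N\cap\{\tau^x\le t_N\}$, the difference
$\Delta(t):=x_N(\tau^x+t)-\xi_N(t^\xi+t)$ satisfies
\[
    |\Delta(t)|\ \le\ kN^{-\gamma}\rho(t)^\kappa,\qquad 0\le t\le T_N.
\]
\end{prop}

\begin{proof}
By the definition of $\tau^x$, we have $|\vt x_N\ut(\tau^x)-\e|\le k/N$.
Lemmas \ref{solution} and~\ref{close} therefore give
\begin{equation}\label{initial}
   |\Delta(0)|\ \le\ k\e\log N,\qquad
   |\vt\Delta\ut(0)|\ \le\ k\{N^{-1}+\e^2\log^2N\}\ \le\ \eta.
\end{equation}

Put $f(t):=|\Delta(t)|/\rho(t)^\kappa$, let $\sigma$ be the first time at which
$f\ge1$, and consider $t\le\sigma\wedge T_N$. By Lemma~\ref{close} and the choice
of~$r$, the process $x_N$ does not leave $\bb$ before time $\tau^x+t$. Also
$\tau^x+t\le2t_N$. Thus $m(u):=m_N(\tau^x+u)-m_N(\tau^x)$ satisfies
$|m(u)|\le2\eta$ for $u\le t$. By \eqref{stochastic} and~\eqref{voc},
\begin{align}
  \Delta(t)\ &=\ e^{Lt}\Delta(0)+m(t)+\int_0^te^{L(t-u)}Lm(u)\,du\nonumber\\
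   &\qquad+\int_0^te^{L(t-u)}\{R(x_N(\tau^x+u))-R(\xi_N(t^\xi+u))\}\,du.
   \label{difference}
\end{align}
By \eqref{gap}, \eqref{initial} and~\eqref{kappa}, the first three terms on the
right are together bounded by
\begin{align*}
   k\{\eta e^{\beta t}+\e e^{\kappa\beta t}\log N\}
   \ &=\ k\{N^{-(1/2-\alpha)}\rho(t)+N^{-\alpha(1-\kappa)}\rho(t)^\kappa\}\log N\\
   \ &\le\ kN^{-\gamma}\rho(t)^\kappa.
\end{align*}
In the last term, $\|e^{L(t-u)}\|\le k\rho(t)/\rho(u)$. For $u<t$, both arguments
of $R$ are within $k\rho(u)^\kappa$ of~$x_0$, by \eqref{xi-weight} and because
$f(u)<1$. So \eqref{remainder} bounds the expression in braces by
$k\rho(u)^{2\kappa}f(u)$. Dividing \eqref{difference} by $\rho(t)^\kappa$, and
using $\rho(t)^{1-\kappa}\le k$, we arrive at
\[
   f(t)\ \le\ kN^{-\gamma}+k\int_0^t\rho(u)^{2\kappa-1}f(u)\,du,
   \qquad t\le\sigma\wedge T_N.
\]
Because $\kappa>1/2$, the integral of the kernel is bounded uniformly in~$N$:
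\[
   \int_0^{T_N}\rho(u)^{2\kappa-1}\,du\ \le\
      \frac{e^{(2\kappa-1)\beta T}}{(2\kappa-1)\beta}.
\]
Gronwall's inequality now gives $f(t)\le kN^{-\gamma}$ for
$t\le\sigma\wedge T_N$. As $kN^{-\gamma}<1$ and $f$ is right-continuous, we
conclude that $\sigma>T_N$.
\end{proof}

To finish, take $E_{N2}:=G_N$. Since $\rho(t)\le e^{\beta T}$, Propositions
\ref{first-stage} and~\ref{second-stage} give~\eqref{approximation}. We have
$\pr[E_{N2}]\to1$ by Lemma~\ref{close}, while
\[
   \liminf_{N\to\infty}\pr[\{\tau^Z<\infty\}\cap E_{N1}]\ \ge\ \pr[W>0]\ >\ 0.
\]
The conditional probability in part~(b) therefore tends to one, and
Theorem~\ref{main} is proved.

\appendix
\section{Complements}\label{complements}

The following examples are not needed for the proof. They justify the two
readings of the hypotheses made in Section~\ref{results}. Both have $d_1=0$,
$d_2=1$, $Z_0=\mathbf v=1$ and $\alpha=5/12$.

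\medskip\noindent{\bf The Lipschitz condition cannot be omitted.}
Take $\jj=\{1,2\}$, with $\bar g^1(x)=1+2\sqrt x$ and $\bar g^2(x)=1-\sqrt x$ for
$x\le1/2$, continued as smooth positive functions. The $g^J$ are continuously
differentiable and $B=3$ near~$0$, so all the other assumptions hold. Both $Z$
and $X_N$ make $n:=\lfloor N^{7/12}/3\rfloor$ jumps before reaching the
threshold. Each jump of $Z$ has size~$2$ with probability~$1/2$. The $i$-th jump
of $X_N$, $i\le n$, starts from a state no smaller than~$i$, and so has size~$2$
with conditional probability at most $\frac12(1-\sqrt{i/N})$. The two sums of
probabilities differ by at least $\frac13n^{3/2}N^{-1/2}\asymp N^{9/24}$. In each
process, the number of jumps of size~$2$ differs from the corresponding sum by a
martingale with standard deviation at most $\sqrt n\le N^{7/24}$. By Chebyshev's
inequality, the total variation distance between the laws of the two counts
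tends to one, and part~(a) fails.

\medskip\noindent{\bf The compactness condition cannot be restricted to $0\le t\le T$.}
Take $\jj=\{1\}$ and $g^1(x)=x(1+x)$, so that $\xi_N(t)=\{(N+1)e^{-t}-1\}^{-1}$.
For any fixed $T>0$, we have $\xi_N(t^\xi+t)\to0$ uniformly in $0\le t\le T$.
However, $\xi_N$ explodes at time $\log(N+1)$, which for large $N$ precedes
$t^\xi+T_N=\log N+T$. Thus \eqref{approximation} cannot hold.

\end{document}
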